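\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title{\bf Linear stability of bubbles of AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine when a bubble of AdS, bounded by a thin fluid shell and
surrounded by Schwarzschild spacetime, is stable against general linear perturbations.
Stability was previously known only in spherical symmetry. We treat all multipoles and both
parities, with full gravitational backreaction, at any compactness and any AdS radius, and
allow for shear and bulk viscosity. By constructing a positive energy, we prove that there
is no exponentially growing mode if and only if there is none in the radial sector and the
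surface pressure is not positive. For black shells at the Buchdahl radius we give a local
law of energy exchange between brane and gas under which every multipole is stable. For
radial motion of large shells it reduces to the law of Danielsson, Lehner and Pretorius.
We also find stable bubbles inside the photon sphere with a subluminal speed of sound.
\end{abstract}

\tableofcontents

\section{Introduction}

The entropy of black holes and the fate of the information that falls into them have
motivated many attempts to replace the horizon by a material surface \cite{CP}. Often this
surface is a thin shell separating two vacua, as in the gravastars of \cite{VW}. Whatever
its microscopic origin, such an object can stand in for an astrophysical black hole only if
it survives being perturbed.

The black shells of Danielsson, Dibitetto and Giri \cite{DDG} are a proposal of this kind
within string theory. A brane carrying radiation and stiff matter encloses a region of AdS
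and sits at the Buchdahl radius $R=9M/4$. It was argued in \cite{DDG}, for quasi-static
radial displacements, that an exchange of energy between brane and radiation makes the shell
stable. Danielsson, Lehner and Pretorius \cite{DLP} showed that the original exchange law
fails in a dynamical treatment, and found a two-parameter generalization that works. Their
analysis assumes spherical symmetry. The model has since been developed to include rotation
and observational signatures \cite{DG21,GDLP,DG26}.

Outside spherical symmetry, recent dynamical results on thin shells have been negative.
Yang, Bonga and Pan \cite{YBP} found in the eikonal limit that a shell of positive density
and pressure is unstable to warping. Pitre, Schneider and Poisson \cite{PSP} found
numerically that a shell with a flat interior is unstable for every multipole $\ell\ge2$
that they sampled. They suggested that the interior is immaterial, so that no thin shell
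would be viable as a black hole mimicker. An instability of very compact gravastars is
reported in \cite{Mim}.

A large black shell is under tension and escapes the criterion of \cite{YBP}. That criterion,
however, says nothing about the low multipoles, where self-gravity is strong. For these, the
closest work is that of Chen, Tian and Zhang \cite{CTZ}, who computed static even-parity
Love numbers up to $\ell=41$, for $R=9M/4$ and a particular equation of state. They found
them to be positive whenever the pressure is negative. This suggests stability, but it does
not control time-dependent perturbations.

In this paper we settle the linear problem analytically. We find an energy for the coupled
system of the shell and the gravitational waves on both sides of it, and bound it from below
by a sum of squares. The outcome is that radial stability and non-positive pressure together
imply stability of every multipole, and that neither condition can be dropped.

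In section~\ref{sec:shell} we describe the background and the matter on the shell.
Section~\ref{sec:stab} contains the stability criterion and its proof. We apply it to black
shells and compare with known limits in section~\ref{sec:appl}, and discuss what remains
open in section~\ref{sec:concl}.

\section{Black shells}\label{sec:shell}

We keep the radius of the shell arbitrary, and specialize to the Buchdahl radius only when
discussing the matter components of \cite{DDG}. We set $G_N=1$ and measure lengths in units
of the equilibrium radius, so that $R=1$ unless it is displayed.

\subsection{The equilibrium}

On either side of the shell the metric is $-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{equation}
f_+=1-\frac{2M}{r}\quad(r>1)\ ,\qquad f_-=1+kr^2\quad(r<1)\ ,
\end{equation}
where $0<2M<1$ and $k\ge0$. We write $[Q]=Q_+-Q_-$ for the jump of a quantity across the
shell. Unless stated otherwise, an equation without $\pm$ labels holds on each side, with
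$M=0$ inside. The extrinsic curvature with respect to the outward normal has eigenvalues
\begin{equation}
a\equiv\cK^\tau{}_\tau=\frac{f'(1)}{2\sqrt{f(1)}}\ ,\qquad
b\equiv\cK^\theta{}_\theta=\sqrt{f(1)}\ ,
\end{equation}
and we define $w\equiv a-b$, so that $bw=3M-1$. Here $\tau=bt$ is proper time on the shell,
and a dot will denote $\partial_\tau$. The junction conditions \cite{Israel},
$8\pi S^i{}_j=\delta^i_j[\cK]-[\cK^i{}_j]$, give the surface density and pressure,
\begin{equation}\label{junction}
4\pi\rho=-[b]\ ,\qquad 8\pi p=[a+b]\ ,\qquad 8\pi(\rho+p)=[w]\ .
\end{equation}
The density is positive since $b_+<1\le b_-$. We assume throughout that $\rho+p>0$.

The shell is a fluid with a single velocity $u^i$, shear viscosity $\eta\ge0$ and bulk
viscosity $\zeta\ge0$. If $h_{ij}$ is the induced metric and $\sigma_{ij}$ the shear of
$u^i$, then
\begin{equation}
S_{ij}=(\rho+p)u_iu_j+p\,h_{ij}-2\eta\,\sigma_{ij}\ .
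\end{equation}
Let $\Delta$ be the fractional change in the area of a fluid element. To first order,
\begin{equation}\label{matter}
\delta\rho=-(\rho+p)\Delta\ ,\qquad \delta p=c^2\delta\rho-\zeta\dot\Delta\ .
\end{equation}
The first relation is energy conservation. The second specifies the matter, with $c$ its
speed of sound.

\subsection{Energy exchange on the shell}\label{sec:flux}

At the Buchdahl radius we have $M=4/9$, $a_+=4/3$ and $b_+=1/3$. It follows that $[w]=1+x$,
where
\begin{equation}
x\equiv\frac1{b_-}=\frac1{\sqrt{1+kR^2}}\ .
\end{equation}
The black shell consists of a gas with $p_g=\rho_g/2$, stiff matter with $p_s=\rho_s$, and a
brane of tension $\rho-\rho_g-\rho_s$. The junction conditions are solved exactly by
\begin{equation}
\rho_g=\frac1{12\pi}\ ,\qquad\rho_s=\frac{x}{16\pi}\ ,
\end{equation}
which agrees with \cite{DDG} at large $k$. The gas draws energy from the brane at a rate $j$,
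\begin{equation}
\dot\rho_g+\tfrac32\rho_g\dot\Delta=j\ ,\qquad\dot\rho_s+2\rho_s\dot\Delta=0\ ,
\end{equation}
and we take, with constant $\alpha$ and $\beta$,
\begin{equation}\label{flux}
j=3\rho_g\left(\alpha\,\frac{\dot a_+-\dot a_-}{a_+}+\frac\beta2\,\dot\Delta\right)\ .
\end{equation}
Here $a_\pm=-\cK^\pm_{ij}u^iu^j$ are the normal accelerations of a fluid element seen from
the two sides.

This is the law of \cite{DLP}, applied to each fluid element, with one change: we have added
the term $-\dot a_-$. The two laws are identical for $\alpha=0$. For radial motion
$\delta a_-=x(\delta\ddot r+kx^2\delta r)$, so that they also agree for any $\alpha$ when the
shell is much larger than the AdS radius. The advantage of \eqref{flux} is that
$[a]=4\pi(\rho+2p)$ is a local property of the matter on the shell.

To see that \eqref{flux} leads to \eqref{matter}, note that \eqref{junction} continues to hold
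at first order, with $b$ half the spatial trace of $\cK^i{}_j$. Hence
$\delta[b]=\frac12(1+x)\Delta$ and
$\delta[a-b]=8\pi(\frac32\delta\rho_g+2\delta\rho_s-\zeta_g\dot\Delta)$, where $\zeta_g\ge0$
is the bulk viscosity of the gas. Integrating the equations for $\rho_g$ and $\rho_s$
gives\footnote{The integration constant is a time-independent change in the composition of the
shell. It adds a constant $C$ to $\delta p$ in each multipole, and a term proportional to
$C\Delta$ to the energies found below. In the stable range these energies control $\Delta^2$,
so the perturbation remains bounded. We set $C=0$.}
\begin{equation}
\left(1-\tfrac94\alpha\right)\delta[a]=\tfrac12(3\beta-2-3x)\Delta-8\pi\zeta_g\dot\Delta\ .
\end{equation}
Since $8\pi\delta p=\delta[a+b]$, we recover \eqref{matter} with
\begin{equation}\label{ceff}
1+2c^2=\frac{4(2-3\beta+3x)}{(4-9\alpha)(1+x)}\ ,\qquad
\zeta=\frac{4\zeta_g}{4-9\alpha}\ .
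\end{equation}
We take $\alpha<4/9$, so that $\zeta\ge0$.

\section{Stability against general perturbations}\label{sec:stab}

We now return to an arbitrary radius and to any matter obeying \eqref{matter}. Perturbations
are required to be regular at the center and to have finite energy outside. For an
exponentially growing mode the latter is the usual outgoing condition. We define the
stiffness of the shell, and two critical values for it, by
\begin{equation}\label{gammas}
\Gamma\equiv2c^2[w]\ ,\qquad
\Gamma_0\equiv\frac{1+3b_+^4}{4b_+^3}-\frac1{b_-^3}\ ,\qquad
\Gamma_1\equiv\frac{[w]^2}{3b_+}\ .
\end{equation}
We will prove the following statements.
\begin{enumerate}
\item[(i)] If $p\le0$ and $\Gamma>\Gamma_1$, every dynamical multipole with $\ell\ge1$, of
either parity, has a positive energy that does not increase with time.
\item[(ii)] If $p>0$, there is an exponentially growing mode for every sufficiently large
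$\ell$, whatever the values of $c^2$, $\eta$ and $\zeta$.
\item[(iii)] The monopole has an exponentially growing mode exactly when $\Gamma<\Gamma_0$,
and the dipole exactly when $\Gamma<\Gamma_1$. One always has $\Gamma_0>\Gamma_1$.
\end{enumerate}
Together they show that \emph{the bubble has no exponentially growing mode if and only if}
\begin{equation}\label{criterion}
\boxed{\ p\le0\quad\text{and}\quad\Gamma\ge\Gamma_0\ }
\end{equation}
The radial threshold is known \cite{BLP,VW}, and (ii) is an exact version, including
viscosity, of the eikonal result of \cite{YBP}. The main new statement is (i). Our strategy is
that of the energy principles for stars and black holes \cite{DI,Moncrief}.

\subsection{Even parity}

Fix a real spherical harmonic $Y$ with $\ell\ge2$. From now on $\Delta$, $\delta\rho$ and
$\delta p$ denote coefficients of $Y$. We use the notation
\begin{equation}
n=\tfrac12\ell(\ell+1)\ ,\qquad\lambda=n-1\ ,\qquad\Lambda=\lambda+\frac{3M}{r}\ ,
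\end{equation}
together with $Y_A=D_AY$ and the traceless tensor $Y_{AB}=D_AD_BY+n\Omega_{AB}Y$ on the unit
sphere. At the shell we have the useful relation $\Lambda=n+bw$.

\subsubsection{The perturbed junction conditions}

We choose Regge--Wheeler gauge \cite{RW} separately on each side,
\begin{equation}
\delta(ds^2)=\left(fH\,dt^2+2H_1\,dt\,dr+\frac Hf\,dr^2+r^2K\,d\Omega^2\right)Y\ .
\end{equation}
The general vacuum solution, with or without a cosmological constant, is determined by the
Zerilli--Moncrief function \cite{Zerilli,Moncrief,KI,MP}. Writing that function as
$\Phi/\Lambda$, the solution takes the form
\begin{equation}\label{recon}
\Lambda K=f\Phi'+\frac{n\Phi}r\ ,\qquad H=rK'-\Phi'\ ,\qquad fH_1=\partial_t(rK-\Phi)\ ,
\end{equation}
where $\Phi$ is any solution of
\begin{equation}\label{master}
\frac{\partial_t^2\Phi}{f\Lambda^2}
=\left(\frac{f\Phi'}{\Lambda^2}\right)'-\frac{2\lambda n}{r^2\Lambda^3}\,\Phi\ .
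\end{equation}
We will need two consequences of these equations, the second of which is the $rA$ Einstein
equation:
\begin{equation}\label{conseq}
\Lambda H=\frac rf\,\partial_t^2\Phi+\lambda K-\frac{rf'}2\,\Phi'\ ,\qquad
\partial_tH_1=f(H'-K')+f'H\ .
\end{equation}

The perturbed shell lies at $r=1+b\,\xi(\tau)Y$, with independent proper displacements
$\xi_\pm$ on the two sides (see \cite{Pani,PSP} for related treatments). Its induced metric is
\begin{equation}\label{induced}
-(1+2\phi Y)\,d\tau^2+(1+\chi Y)\,d\Omega^2\ ,\qquad
\phi=a\xi-\tfrac12H\ ,\quad\chi=K+2b\xi\ .
\end{equation}
The extrinsic curvature receives one contribution from the metric perturbation at $r=1$, and
another, $-\nabla^i\nabla_j(\xi Y)+\xi Y\,b\,\partial_r\cK^i{}_j$, from the displacement.
Using $f''(1)=2(b^2-1)$, we find
\begin{equation}
\delta\cK^\tau{}_\tau=\delta a\,Y\ ,\quad
\delta\cK^\tau{}_A=\tfrac12(H_1+2\dot\xi)Y_A\ ,\quad
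\delta\cK^A{}_B=\delta b\,Y\delta^A_B-\xi\,Y^A{}_B\ ,
\end{equation}
where
\begin{equation}\label{dadb}
\begin{split}
2\delta a&=2\dot H_1-bH'-aH+2\ddot\xi+2(b^2-1-a^2)\xi\ ,\\
2\delta b&=b(K'-H)+2\Lambda\xi\ .
\end{split}
\end{equation}

On each side of the shell we now define
\begin{equation}
Z=\frac\Phi\Lambda\ ,\qquad y=\frac{2\delta b}\Lambda\ ,\qquad
q=\frac{\chi-\Phi}b\ ,\qquad P=2(\delta a+\delta b)\ .
\end{equation}
The last equation in \eqref{recon} says that $\delta\cK^\tau{}_A=\frac12\dot q\,Y_A$, and the
first two give
\begin{equation}\label{kin}
b\Phi'=\Lambda(y-2\xi)\ ,\qquad\chi=nZ+by\ ,\qquad q=y-wZ\ .
\end{equation}
The two equations in \eqref{conseq} become
\begin{equation}\label{dyn}
\ddot Z+2\phi=ay-\frac\lambda\Lambda(\chi-2b\xi)\ ,\qquad
P=\ddot q-2w\phi+2\lambda\xi\ .
\end{equation}
These are the Gauss equation and the angular Codazzi equation of the shell.

For $\ell\ge2$ the form \eqref{induced} leaves no coordinate freedom on the shell, so
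continuity of the induced metric means $[\phi]=[\chi]=0$. Let the fluid be displaced along the
shell by $v(\tau)Y^A$. Then $u_A=\dot vY_A$, $\sigma_{AB}=\dot vY_{AB}$ and
$\Delta=\chi-2nv$. The $\tau A$ junction condition reads $[\dot q]=-2[w]\dot v$. We fix the
constant in $v$ by $[q]=-2[w]v$, so that
\begin{equation}
\nu\equiv q+2wv
\end{equation}
is continuous. Solving \eqref{kin} in terms of the three continuous variables
$(\Delta,\nu,v)$, we get
\begin{equation}\label{vars}
\chi=\Delta+2nv\ ,\qquad y=\frac{w\Delta+n\nu}\Lambda\ ,\qquad
Z=2v+\frac{\Delta-b\nu}\Lambda\ .
\end{equation}
In particular $[\Lambda y]=[w]\Delta$, and the $\tau\tau$ junction condition reproduces the
first relation in \eqref{matter}. The conditions that remain are
\begin{equation}\label{remaining}
[\phi]=0\ ,\qquad[\xi]=-16\pi\eta\,\dot v\ ,\qquad
[P]=-\Gamma\Delta-16\pi\zeta\dot\Delta\ ,
\end{equation}
where the last two are the traceless part and the trace of the $AB$ junction condition.

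\subsubsection{The energy}

By a configuration $X$ we mean a pair of radial functions $\Phi_\pm$ and three numbers
$(\Delta,\nu,v)$, such that $\Phi_\pm(1)=\Lambda_\pm Z_\pm$ with $Z_\pm$ as in \eqref{vars}.
On each side we introduce two bulk and two boundary quadratic forms,
\begin{align}
I&=b\int\frac{\Phi^2}{f\Lambda^2}\,dr\ ,&
J&=\frac1b\int\left(f\Phi'^2+\frac{2\lambda n}{r^2\Lambda}\Phi^2\right)
\frac{dr}{\Lambda^2}\ ,\\
T&=\frac{w\Delta^2+2n\Delta\nu-nb\nu^2}\Lambda\ ,&
U&=2\lambda\chi y-(a\Lambda+\lambda b)y^2\ ,
\end{align}
and use the same letters for the associated symmetric bilinear forms.

Let $X(\tau)$ be a solution and $\tilde X$ an arbitrary configuration. Multiplying
\eqref{master} by $\tilde\Phi/b$ and integrating by parts gives
\begin{equation}\label{bulk}
\sum_\pm\left(I(\tilde X,\ddot X)+J(\tilde X,X)\right)=-\big[\tilde Z(y-2\xi)\big]\ .
\end{equation}
To evaluate the right-hand side, put $G=\lambda(\chi-2b\xi)/\Lambda-ay$. By \eqref{kin},
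\eqref{dyn} and \eqref{vars},
\begin{equation}
P=\ddot y+wG+2\lambda\xi\ ,\qquad
-2(\phi+\ddot v)=G+\frac{\ddot\Delta-b\ddot\nu}\Lambda\ .
\end{equation}
Multiply these by $\tilde\Delta$ and $n\tilde\nu$ respectively, and add. The second
derivatives on the right combine into $T(\tilde X,\ddot X)$, and the coefficient of $G$ is
$\Lambda\tilde y$. Thus
\begin{equation}
\tilde\Delta P-2n\tilde\nu(\phi+\ddot v)
=T(\tilde X,\ddot X)+\tilde y(\lambda\chi-a\Lambda y)
+2\lambda\xi(\tilde\Delta-b\tilde y)\ .
\end{equation}
Using $\tilde\Delta-b\tilde y=n(\tilde Z-2\tilde v)$ and $n\tilde Z=\tilde\chi-b\tilde y$, we
can rewrite this as
\begin{equation}\label{identity}
\tilde\Delta P-2n\tilde\nu(\phi+\ddot v)+4\lambda n\,\tilde v\,\xi
+\lambda n\tilde Z(y-2\xi)=T(\tilde X,\ddot X)+U(\tilde X,X)\ .
\end{equation}
We take the jump of \eqref{identity} and insert \eqref{remaining} and \eqref{bulk}. The
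result is
\begin{equation}\label{weak}
\cT(\tilde X,\ddot X)+\cD(\tilde X,\dot X)+\cU(\tilde X,X)=0\qquad\text{for all }\tilde X\ ,
\end{equation}
where
\begin{equation}
\begin{split}
\cT&=\lambda n(I_++I_-)+[T]\ ,\\
\cD&=16\pi\zeta\,\Delta^2+64\pi\eta\,\lambda n\,v^2\ ,\\
\cU&=\lambda n(J_++J_-)+[U]+\Gamma\Delta^2\ .
\end{split}
\end{equation}

Conversely, \eqref{weak} implies all the equations of motion. Test configurations supported
away from the shell give \eqref{master}. We then define $\xi_\pm$ by the first equation in
\eqref{kin}, after which \eqref{identity} holds on each side. The coefficients of
$\tilde\nu$, $\tilde v$ and $\tilde\Delta$ in \eqref{weak} are the three conditions
\eqref{remaining}.

Choosing $\tilde X=\dot X$ in \eqref{weak}, we arrive at
\begin{equation}\label{energy}
E\equiv\tfrac12\cT(\dot X)+\tfrac12\cU(X)\ ,\qquad\dot E=-\cD(\dot X)\le0\ .
\end{equation}

\subsubsection{Shells under tension}

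The kinetic energy is always positive. Indeed, the coefficient of $\nu^2$ in $[T]$ is
$n(b_-/\Lambda_--b_+/\Lambda_+)>0$. Using $\Lambda=n+bw$, the determinant of $[T]$ as a form
in $(\Delta,\nu)$ is
\begin{equation}
-n\left[\frac w\Lambda\right]\left[\frac b\Lambda\right]-n^2\left[\frac1\Lambda\right]^2
=-\frac{n[w][b]}{\Lambda_+\Lambda_-}
=\frac{32\pi^2n\,\rho(\rho+p)}{\Lambda_+\Lambda_-}>0\ .
\end{equation}

We turn to the potential energy. In the rest of this subsection, $a$, $b$ and $\Lambda$
without labels refer to the exterior, and $d\equiv y_+-y_-$. Since $\Lambda_-=\lambda$ and
$a_-+b_-=a+b-8\pi p$,
\begin{equation}
[U]=\lambda\left(2\chi d-b(y_+^2-y_-^2)\right)-a\left(\Lambda y_+^2-\lambda y_-^2\right)
-8\pi p\,\lambda y_-^2\ .
\end{equation}
The first bracket equals $2nZ_+d+bd^2$, because $\chi=nZ_++by_+$. For the second we use the
identity
\begin{equation}
(\Lambda-\lambda)\left(\Lambda y_+^2-\lambda y_-^2\right)
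=(\Lambda y_+-\lambda y_-)^2-\lambda\Lambda d^2\ ,
\end{equation}
in which $\Lambda-\lambda=3M=3ab$ and $\Lambda y_+-\lambda y_-=[w]\Delta$. This gives the
exact expression
\begin{equation}\label{Uexact}
\cU=\lambda n(J_++J_-)+\lambda\left(2nZ_+d+\gamma d^2\right)-8\pi p\,\lambda y_-^2
+(\Gamma-\Gamma_1)\Delta^2\ ,
\end{equation}
where
\begin{equation}\label{gamma}
\gamma\equiv b+\frac\Lambda{3b}=\frac{1+b^2}{2b}+\frac\lambda{3b}>1+\frac\lambda3\ .
\end{equation}

When $p\le0$ and $\Gamma\ge\Gamma_1$, the only term in \eqref{Uexact} that can be negative is
the one proportional to $Z_+d$. It is controlled by the energy of the exterior field, through
the inequality
\begin{equation}\label{trace}
J_+\ge\ell\,Z_+^2\ .
\end{equation}
We prove this by adding a total derivative, as in \cite{IK}. For $r\ge1$ let $N=\sqrt{f_+}$,
$\mu=3M/r$ and $g=\ell N/(r\Lambda^2)$. Completing a square, we have
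\begin{equation}
-(g\Phi^2)'\le\frac{f\Phi'^2}{\Lambda^2}+\left(\frac{g^2\Lambda^2}f-g'\right)\Phi^2\ .
\end{equation}
The left-hand side integrates to $b\,\ell Z_+^2$. It is therefore enough to show that the
bracket is at most $2\lambda n/(r^2\Lambda^3)$. After multiplication by $r^2\Lambda^2/\ell$
this condition reads
\begin{equation}
\ell+N-\frac\mu{3N}-\frac{2N\mu}\Lambda\le(\ell+1)\left(1-\frac\mu\Lambda\right)\ .
\end{equation}
Since $1-N=2\mu/(3(1+N))$, it is equivalent to
\begin{equation}\label{elementary}
\frac{\ell+1-2N}\Lambda\le\frac13\left(\frac2{1+N}+\frac1N\right)\ .
\end{equation}
For $\ell\ge2$ the left-hand side is at most
$(\ell-1)/\lambda+2(1-N)/\lambda\le\frac32-N$. On the right we use $2/(1+N)\ge(3-N)/2$. The
right-hand side then exceeds the left by at least
$\frac16(5N+2/N-6)\ge\frac16(2\sqrt{10}-6)>0$. This proves \eqref{trace}.

Finally, \eqref{gamma} gives
\begin{equation}
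\frac n{\gamma\ell}<\frac{3(\ell+1)}{\ell^2+\ell+4}\le\frac9{10}\qquad(\ell\ge2)\ .
\end{equation}
Completing the square in $d$ in \eqref{Uexact} and using \eqref{trace}, we conclude that
\begin{equation}\label{Ubound}
\cU\ge\lambda n\left(\frac{J_+}{10}+J_-\right)
+\lambda\gamma\left(d+\frac{nZ_+}\gamma\right)^2
-8\pi p\,\lambda y_-^2+(\Gamma-\Gamma_1)\Delta^2\ .
\end{equation}
For $p\le0$ and $\Gamma>\Gamma_1$ every term is non-negative. The sum vanishes only if
$\Phi_\pm=\Delta=0$, which by \eqref{vars} also forces $\nu=v=0$. The energy \eqref{energy} is
thus positive definite, and its initial value bounds the perturbation at all later times. This
excludes growing modes, whether oscillatory or not, and proves (i) for even parity and
$\ell\ge2$.

\subsubsection{Shells under pressure}\label{sec:pressure}

Suppose now that $p>0$. Take $\Delta=0$ and $\nu=\lambda/n$, and choose $v$ so that $Z_+=0$.
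Then $y_-=1$, $y_+=\lambda/\Lambda_+$, $d=-3M/\Lambda_+$ and $|nZ_-|=b_--b_+y_+\le b_-$. We
complete the configuration with $\Phi_+=0$ and $\Phi_-=\lambda Z_-r^{\ell+1}$. Since
$1\le f_-\le b_-^2$, we have $J_-\le b_-(\ell+1)Z_-^2$, and \eqref{Uexact} gives
\begin{equation}\label{trial}
\frac\cU\lambda\le-8\pi p+\frac{2b_-^3}\ell+\frac{9M^2\gamma}{\Lambda_+^2}\ .
\end{equation}
This is negative for all sufficiently large $\ell$.

As for a damped mechanical system, a negative direction of $\cU$ implies a growing mode. For
$s>0$, minimize $s^2\cT+s\cD+\cU$ over $\Phi_\pm$ at fixed $(\Delta,\nu,v)$. On each side the
minimum of $s^2I+J$ has the form $C_\pm(s)Z_\pm^2$. It is attained by the decaying, or
regular, solution of \eqref{master} with time dependence $e^{s\tau}$. The functions $C_\pm$
are positive and concave in $s^2$, hence continuous, and they diverge as $s\to\infty$.

We are left with a real symmetric $3\times3$ matrix that depends continuously on $s$. For
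small $s$ it has a negative eigenvalue, by \eqref{trial}. For large $s$ it is positive
definite, because $s^2[T]$ controls $(\Delta,\nu)$, $C_+$ controls $Z_+$, and these three
variables determine $v$. The matrix therefore has a null vector at some $s>0$. The
corresponding $e^{s\tau}X$ solves \eqref{weak}, and with it all the equations of motion. This
proves (ii).

\subsection{Odd parity}

Let $\hat Y_A=\epsilon_A{}^BY_B$ and $\hat Y_{AB}=D_{(A}\hat Y_{B)}$. For $\ell\ge2$ the
general vacuum solution in Regge--Wheeler gauge is \cite{RW,KI,MP}
\begin{equation}
\delta g_{tA}=f\psi'\,\hat Y_A\ ,\quad
\delta g_{rA}=\frac{\partial_t\psi}f\,\hat Y_A\ ,\qquad
\frac{\partial_t^2\psi}{fr^2}=\left(\frac{f\psi'}{r^2}\right)'-\frac{2\lambda}{r^4}\,\psi\ ,
\end{equation}
the last being the Regge--Wheeler equation for $\psi/r$. The shell stays at $r=1$, where
\begin{equation}
\delta h_{\tau A}=b\psi'\,\hat Y_A\ ,\qquad
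\delta\cK^\tau{}_A=-\lambda\psi\,\hat Y_A\ ,\qquad
\delta\cK^A{}_B=-\dot\psi\,\hat Y^A{}_B\ .
\end{equation}
We have used the wave equation in the second expression. With fluid velocity
$u^A=V\hat Y^A$, the junction conditions are
\begin{equation}
[b\psi']=0\ ,\qquad\lambda[\psi]=[w](V+b\psi')\ ,\qquad[\dot\psi]=-16\pi\eta V\ .
\end{equation}
Consider the manifestly positive energy
\begin{equation}
E_{\rm odd}=\sum_\pm\frac1{2b}\int\left(\frac{b^2\dot\psi^2}f+f\psi'^2
+\frac{2\lambda\psi^2}{r^2}\right)\frac{dr}{r^2}+\frac{\lambda[\psi]^2}{2[w]}\ .
\end{equation}
The integrals change at the rate $-b\psi'[\dot\psi]$, and the last term at the rate
$(V+b\psi')[\dot\psi]$. Hence $\dot E_{\rm odd}=-16\pi\eta V^2\le0$, and this sector is always
stable. The odd perturbation with $\ell=1$ is not dynamical. It adds a small conserved angular
momentum \cite{Zerilli}.

\subsection{Monopole and dipole}

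Even vacuum perturbations with $\ell=0,1$ that are regular at the center are pure gauge, apart
from a constant shift of $M$ \cite{Zerilli,KI}. Such a shift only adds a constant source to
the monopole equation, and we omit it. We may then set $H=H_1=K=0$ on both sides, and
\eqref{dadb} reduces to
\begin{equation}\label{low}
\delta b=\Lambda\xi\ ,\qquad\delta a+\delta b=\ddot\xi+(\lambda-aw)\xi\ .
\end{equation}
There is no shear for these multipoles.

For $\ell=0$ we have $\lambda=-1$, $\xi_\pm=\delta r/b_\pm$ and $\Delta=2\delta r$. Since
$[(1+aw)/b]=\Gamma_0$, the last condition in \eqref{remaining} becomes
\begin{equation}\label{monopole}
\left(\frac1{b_+}-\frac1{b_-}\right)\ddot\Delta+16\pi\zeta\dot\Delta
+(\Gamma-\Gamma_0)\Delta=0\ .
\end{equation}

For $\ell=1$ we have $\lambda=0$, so that $\delta b_-=0$ and
$[w]\Delta=2[\delta b]=6M\xi_+$. The form \eqref{induced} no longer fixes the coordinates on
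the shell. Of the three dipole components of the induced metric two are pure gauge, and the
remaining invariant is the Ricci scalar, whose perturbation is proportional to
$\ddot\chi+2\phi$. The induced metrics therefore match if and only if $[b\ddot\xi+a\xi]=0$.
Using $w_-=-1/b_-$, this gives $\delta a_-=(b_+\ddot\xi_++a_+\xi_+)/b_-$, and it determines
$\xi_-$ up to an isometry of AdS. The $\tau A$ junction condition determines the fluid
velocity. We are left with
$[\delta a+\delta b]=(1-b_+/b_-)\ddot\xi_+-a_+[w]\xi_+$, and hence with
\begin{equation}\label{dipole}
\frac{[w]}{3M}\left(1-\frac{b_+}{b_-}\right)\ddot\Delta+16\pi\zeta\dot\Delta
+(\Gamma-\Gamma_1)\Delta=0\ .
\end{equation}

Both \eqref{monopole} and \eqref{dipole} describe oscillators with positive mass and
non-negative friction, so the thresholds are $\Gamma_0$ and $\Gamma_1$. To compare them, write
$b=b_+$ and $x=1/b_-\le1$:
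\begin{equation}
\Gamma_0-\Gamma_1=\frac{1+3b^4}{4b^3}-x^3-\frac1{3b}\left(\frac{1-3b^2}{2b}+x\right)^2\ .
\end{equation}
The bracket is $[w]>0$, so the expression decreases as $x$ is raised to $1$. Evaluating it
there, we find
\begin{equation}
\Gamma_0-\Gamma_1\ge\frac{(1-b)^2}{6b^3}>0\ .
\end{equation}
This proves (iii), completes the proof of (i), and establishes the criterion
\eqref{criterion}.

\section{Stable bubbles}\label{sec:appl}

We now evaluate the criterion, first for the black shell and then for a slightly less compact
bubble, and compare our equations with limits that can be obtained independently.

\subsection{The Buchdahl radius}

At $R=9M/4$ the pressure is given by $8\pi p=\frac53-2b_-+1/b_-$. It is non-positive when
\begin{equation}\label{kmin}
kR^2\ge\frac{5\sqrt{97}-11}{72}\approx0.531\ ,
\end{equation}
or $kM^2\gtrsim0.1049$. This is the value singled out by the Love numbers in \cite{CTZ}. The
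shells of \cite{DDG} have $kR^2\gg1$ and satisfy it by a wide margin. The thresholds
$\Gamma_0$ and $\Gamma_1$ correspond to the sound speeds
\begin{equation}\label{speeds}
c_0^2=\frac{7-x^3}{2(1+x)}\ ,\qquad c_1^2=\frac{1+x}2\ .
\end{equation}
Inserting \eqref{ceff}, we find that a black shell with the exchange law \eqref{flux} and
$\alpha<4/9$ has no exponentially growing mode if and only if \eqref{kmin} holds and
\begin{equation}\label{wedge}
12(6\alpha-\beta-2)+(8+9\alpha)\,x+(4-9\alpha)\,x^3\ge0\ .
\end{equation}

For radial motion of large shells, the conditions found in \cite{DLP} are $\alpha<4/9$ and
$6\alpha-\beta>2$. We recover them as $x\to0$, and now see that they are enough for all
multipoles. More precisely, \emph{every black shell obeying \eqref{flux} and \eqref{kmin},
with $0\le\alpha<4/9$ and $6\alpha-\beta\ge2$, is linearly stable in every multipole}, since
\eqref{wedge} then holds strictly. This includes the segment $\alpha=\beta+2/3$,
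$4/15<\alpha<4/9$, on which a large shell settles at its new Buchdahl radius after accretion
\cite{DLP,DG21}. No viscosity is needed.

The two thresholds in \eqref{speeds} are very different. The monopole needs $c^2>7/2$ at large
$k$, so the exchange laws that stabilize it make the shell respond like a fluid with a
superluminal speed of sound. Our analysis does not remove this feature of the model. It does
show that the monopole alone is responsible, since all other multipoles are stable once $c^2$
exceeds $c_1^2$, which tends to the value $1/2$ of the gas itself.

\subsection{A subluminal example}

A superluminal response is not needed if the shell is moved a little further out. Take
$R=5M/2$ and $kR^2=1/4$, so that $b_+=1/\sqrt5$ and $b_-=\sqrt5/2$. Then
\begin{equation}
p=0\ ,\qquad[w]=\frac3{\sqrt5}\ ,\qquad\Gamma_0=\frac{27}{5\sqrt5}\ ,
\end{equation}
and the bubble is linearly stable for $c^2>9/10$. For any $c^2$ between $9/10$ and $1$ it
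remains stable when $k$ is increased slightly, which makes $p$ negative. There is thus an open
set of linearly stable bubbles that lie inside their photon sphere, have subluminal sound, and
whose shells obey the dominant energy condition.

The instability found in \cite{PSP} therefore does depend on the interior. A flat interior
forces $8\pi p=(1-b_+)^2/(2b_+)>0$. An AdS interior exerts a positive pressure of its own,
which can support a shell under tension.

\subsection{Comparison with known limits}

For the configuration of section~\ref{sec:pressure} at large $\ell$ we have $\cT\to4\pi\rho$
and $\cU\simeq-8\pi p\lambda$. Their ratio is $\omega^2\simeq-(p/\rho)\,\ell^2$, the
dispersion relation of \cite{YBP}. For $x\to0$, equations \eqref{monopole} and \eqref{ceff}
reproduce the damped radial frequencies of \cite{DLP}, quoted as equation (6) in \cite{DG21}.

A test that involves self-gravity at low $\ell$ is an incompressible, inviscid shell with
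$k=0$, $M\ll1$ and $\ell=2$. The fields are quasi-static, with $J_+=2Z_+^2$ and $J_-=3Z_-^2$.
Setting $\Delta=0$, $y_-=1$ and $e=3Z_+$, we find at leading order
\begin{equation}
\tfrac12\,\cU=\tfrac23e^2+\left(e-\tfrac52M\right)^2-3Me+\tfrac{15}4M^2-\tfrac12M^2\ ,
\qquad\cT=\tfrac53M\ .
\end{equation}
The minimum over $e$ is $\cU=-M^2/5$, which gives a growth rate $s^2=3M/25$. On the other
hand, the Newtonian equations for a shell with $p/\rho=M/4$ are
$\ddot\xi=\frac35M\xi+2\delta p/\rho$ and $\ddot v=-\frac15M\xi-\delta p/\rho$, with $\xi=3v$
by incompressibility. Eliminating $\delta p$ gives the same value of $s^2$. Its sign agrees
with the quadrupole instability of \cite{PSP}.

\section{Conclusions}\label{sec:concl}

In this paper we have given a necessary and sufficient condition for the absence of growing
modes of a static bubble of AdS bounded by a thin fluid shell. The shell must be radially
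stable, and its pressure must not be positive. The proof is exact in the compactness and in
the AdS radius, and provides an energy that bounds each multipole for all time. For the black
shells of \cite{DDG}, with the exchange law \eqref{flux}, it extends linear stability from
radial motion to arbitrary perturbations at no further cost in parameters.

The result depends on the matter obeying \eqref{matter}. If the exchange is driven by the
exterior acceleration alone, exactly as in \cite{DLP}, then for $\alpha\ne0$ and finite $k$
there is an extra term proportional to $\delta a_-$ in the pressure, and our proof does not
cover that case. Nor does it cover an exchange driven by the intrinsic curvature, as
considered in \cite{DG21}, or matter components that move relative to each other. A
microscopic derivation of the exchange law is still missing, and it would have to account for
the superluminal response that the monopole requires at the Buchdahl radius.

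We have also not treated charge, rotation or non-linear effects. Waves trapped inside the
bubble, or between the shell and the photon sphere, are expected to decay slowly, so that a
linear bound need not imply non-linear stability. Within linear theory, equations
\eqref{master} and \eqref{weak} determine the even-parity quasinormal modes of a viscous black
shell, and can be used to compare its ringdown with that of a black hole.

\end{document}
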